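\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\erfc}{erfc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the large deviations principle for\\ real Ginibre matrices with $k\sim\alpha n$ real eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garc\'ia del Molino, Pakdaman, Touboul and Wainrib obtained a large deviations principle for real Ginibre matrices with a prescribed fraction $\alpha$ of real eigenvalues. We give a short proof, for every $\alpha\in[0,1]$, starting from the joint eigenvalue density. It rests on one observation: if the coordinates of a configuration are ranked, and those of higher rank receive larger increments, then no distance between eigenvalues decreases. As a result, the target measure never has to be truncated, smoothed or partitioned. The same argument gives the logarithm of the probability of having $k$ real eigenvalues up to an error $O(n\log n)$, uniformly in $k$.
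\end{abstract}

\section{Introduction}

The real Ginibre ensemble is the basic model of a real random matrix without symmetry. It consists of $n\times n$ matrices whose entries are, under a probability $\P$, independent centered Gaussian variables of variance $1/n$. For large $n$ the eigenvalues fill the unit disk, and only a vanishing fraction of them are real.

Requiring a fraction $\alpha>0$ of real eigenvalues changes the spectrum at the macroscopic scale. Garc\'ia del Molino, Pakdaman, Touboul and Wainrib described this regime by a large deviations principle (LDP) for the empirical spectral distribution $\hat\mu^n=\frac1n\sum_i\delta_{\lambda_i}$ \cite[Theorem 1]{GPTW}. The eigenvalues then form a gas with two phases, one on the line and one in the plane, and a proof has to control the logarithmic singularity within each phase and between them. We show that one monotonicity argument controls all of these interactions together.

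\paragraph{Literature review.}
The joint density of the eigenvalues is due to Lehmann and Sommers \cite{LS} and to Edelman \cite{Edelman}. An LDP at speed $n^2$ was proved by Ben Arous and Guionnet for Gaussian symmetric matrices \cite{BG}, and by Ben Arous and Zeitouni for the unconditioned real Ginibre ensemble \cite{BZ}. In the second case the rate function is
\begin{equation}\label{eq:I}
\I[\mu]=\frac12\En[\mu]-\frac38,\qquad
\En[\mu]=\iint f\,d\mu\,d\mu,\qquad
f(z,w)=\frac{|z|^2+|w|^2}{2}-\log|z-w|.
\end{equation}
It is shown in \cite{GPTW} that the same functional governs the constrained ensemble, and hence the probability $p^n_k$ of having $k\sim\alpha n$ real eigenvalues. For other ranges of $k$, see \cite{BJLS} and the references there.

In these results the difficult half is the lower bound. The proof in \cite{GPTW} combines the constructions of \cite{BG,BZ}. It reduces to a regular target measure, cuts the line into intervals and the half-plane into squares, places well separated points in the cells, and compares their energy with that of the measure. Butez \cite{Butez} uses a construction of the same kind for the zeros of real random polynomials.

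For gases with one phase, a shorter method was developed by Dupuis, Laschos and Ramanan \cite{DLR}, Garc\'ia-Zelada \cite{GZ} and Berman \cite{Berman}. It replaces the cells by independent sampling and Jensen's inequality. The sampled measure must have finite entropy, so one still has to approximate the target while controlling its energy. Bouali \cite[Sections 3 and 6]{Bouali} gives a concise version for elliptic matrices, by restriction to a large disk followed by convolution. For real matrices, with $k$ not prescribed, he also shifts the measure off the axis. To prescribe $k$ in this approach, one would have to smooth the two phases by different kernels. Smoothing along the line, and its effect on the interaction between the phases, is not covered by the superharmonicity argument used in the plane.

\paragraph{Methods and summary of the main results.}
A spectrum with $k$ real eigenvalues is described by $n$ real coordinates. Add to the coordinate of rank $r$ any amount between $r/n^2$ and $(r+1)/n^2$. No distance between eigenvalues decreases, and the resulting configurations fill a cube of volume $n^{-2n}=e^{-o(n^2)}$ (Lemma~\ref{lem:cube}). This holds for every configuration, even if some points nearly collide or some conjugate pairs lie on the axis. The lower bound therefore needs only \emph{one} configuration of small energy near the target measure. Sampling from the target itself provides one, whether or not the target has a density. There is no approximation of the measure, no partition and no entropy estimate.

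This gives the theorem of \cite{GPTW} in a slightly stronger form, for arbitrary open and closed sets and any sequence $k_n$ with $k_n/n\to\alpha$ (Theorem~\ref{thm:LDP}). We recover its two consequences in \cite{GPTW}: the convergence of the conditioned spectrum (Theorem~\ref{thm:min}) and the decay rate of $p^n_k$ (Corollary~\ref{cor:p}). We then add an error term to the latter (Proposition~\ref{prop:error}). The only result from random matrix theory that we use is the joint density.

Several ingredients are borrowed. On the line, the use of displacements ordered like the points goes back to \cite{BG}, where it is applied to the quantiles of the target; see also \cite[Section 2.6]{AGZ}. Ma\"ida and Maurel-Segala \cite{MM} push apart and then smear arbitrary points on the line, much as we do in Proposition~\ref{prop:error}. A translation that moves two halves of a planar measure apart appears in \cite[Theorem 3.5]{Bouali}. Finding a good configuration by sampling is the classical way to compare transfinite diameter and capacity \cite[Chapter III]{ST}, and comparing an integral with the maximum of its integrand is the principle of the Bernstein--Markov approach to large deviations (see \cite{BermanBM}). Our upper bound is the usual truncation argument of \cite{BG,BZ}. What we add is the use of ordered displacements coordinate by coordinate, on an arbitrary planar configuration, which makes regularization unnecessary.

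\paragraph{Organization of the paper.}
Section~\ref{sec:LDP} contains the LDP and the convergence of the conditioned spectrum. Section~\ref{sec:p} treats $p^n_k$. The standard upper bound is proved in full in Appendix~\ref{app:upper}. We call an integer $k$ \emph{admissible} if $0\le k\le n$ and $n-k$ is even, and we then set $l=(n-k)/2$. The constants implied by $O(\cdot)$ are absolute.

\section{Large deviations for $k\sim\alpha n$ and the minimizer of the rate function}\label{sec:LDP}

Let $\M_1^S(\C)$ be the space of probability measures on $\C$ that are invariant under conjugation. We equip it with the L\'evy--Prokhorov distance, which metrizes weak convergence, and denote its open balls by $B(\nu,\delta)$. For $\alpha\in[0,1]$, consider the subsets
\[
\M_\alpha=\{\mu:\mu(\R)=\alpha\},\qquad
\M_\alpha^+=\{\mu:\mu(\R)\ge\alpha\},\qquad
\M_\alpha^n=\{\mu:|\mu(\R)-\alpha|\le 1/n\}.
\]
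For a Borel set $A\subset\M_1^S(\C)$, put $Q^n_k(A)=\P[\hat\mu^n\in A,\ \hat\mu^n(\R)=k/n]$.

Since $\log r\le r^2/(2e)$ and $\frac12-\frac1e>\frac18$, the kernel in \eqref{eq:I} satisfies
\begin{equation}\label{eq:f}
f(z,w)\ge\frac{|z|^2+|w|^2}{8},\qquad\text{so that}\qquad \En[\mu]\ge\frac14\int|z|^2\,d\mu .
\end{equation}
Thus $\En$ is well defined with values in $[0,\infty]$. It is lower semicontinuous, being the increasing limit as $\omega\to\infty$ of the continuous functionals $\En_\omega[\mu]=\iint\min(f,\omega)\,d\mu\,d\mu$.

\begin{thm}\label{thm:LDP}
Let $\alpha\in[0,1]$, and let $k_n$ be admissible integers with $k_n/n\to\alpha$. For every open set $G$ and every closed set $F$ in $\M_1^S(\C)$,
\begin{align}
\liminf_{n\to\infty}\frac1{n^2}\log Q^n_{k_n}(G)&\ge-\inf_{G\cap\M_\alpha^+}\I,\label{eq:LB}\\
\limsup_{n\to\infty}\frac1{n^2}\log Q^n_{k_n}(F)&\le-\inf_{F\cap\M_\alpha^+}\I.\label{eq:UB}
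\end{align}
Consequently, for every $\nu\in\M_\alpha^+$,
\begin{equation}\label{eq:local}
\begin{split}
-\I[\nu]&=\lim_{\delta\searrow0}\,\liminf_{n\to\infty}\frac1{n^2}\log\P[\hat\mu^n\in\M_\alpha^n\cap B(\nu,\delta)]\\
&=\lim_{\delta\searrow0}\,\limsup_{n\to\infty}\frac1{n^2}\log\P[\hat\mu^n\in\M_\alpha^n\cap B(\nu,\delta)].
\end{split}
\end{equation}
\end{thm}

Theorem 1 of \cite{GPTW} is the statement \eqref{eq:local} for $\nu\in\M_\alpha$.

\subsection{The joint density}

Fix $n\ge2$ and an admissible $k$. A \emph{configuration} is a vector
\[
\xi=(x_1,\dots,x_{l+k},y_1,\dots,y_l)\in\Omega:=\R^{l+k}\times[0,\infty)^l\subset\R^n .
\]
Its \emph{points} $\lambda_1,\dots,\lambda_n$ are the $l$ pairs $x_a\pm\mathbf{i}y_a$, $a\le l$, and the $k$ real numbers $x_a$, $a>l$. We set $\mu_\xi=\frac1n\sum_i\delta_{\lambda_i}$. The formula of \cite{LS,Edelman}, in the form \cite[Eq.~(3)]{FN} rescaled to variance $1/n$, states that $Q^n_k(A)=\int_{\{\xi\in\Omega\,:\,\mu_\xi\in A\}}p(\xi)\,d\xi$, where
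\[
p(\xi)=\frac{2^l}{k!\,l!}\,\frac{(n/2)^{n(n+1)/4}}{\prod_{j=1}^n\Gamma(j/2)}\,
\prod_{i<j}|\lambda_i-\lambda_j|\,\prod_{i=1}^n e^{-n\lambda_i^2/2}\,\prod_{a=1}^l\erfc\big(\sqrt{2n}\,y_a\big).
\]

Write $i\sim j$ if $i=j$ or if $i$ and $j$ label the two points of one pair. With sums over ordered pairs of labels, define the energy
\begin{equation}\label{eq:H}
\begin{split}
H(\xi)&=\frac1n\sum_i|\lambda_i|^2-\frac1{n^2}\sum_{i\not\sim j}\log|\lambda_i-\lambda_j|\\
&=\frac1{n^2}\sum_{i\not\sim j}f(\lambda_i,\lambda_j)+\frac1{n^2}\sum_{i\sim j}|\lambda_i|^2
\ \ge\ \frac1{4n}\sum_i|\lambda_i|^2 ,
\end{split}
\end{equation}
where the inequality comes from \eqref{eq:f}. The distance $2y_a$ within a pair is left out of $H$. We group it with the $\erfc$ factor by means of the function
\[
h(u)=\sqrt\pi\,u\,e^{u^2}\erfc(u)=2u\int_u^\infty e^{u^2-t^2}dt=\int_0^\infty e^{-s-s^2/(4u^2)}\,ds ,\qquad u>0.
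\]
The last expression, obtained with $t=u+s/(2u)$, shows that $h$ is increasing and at most $1$. Since $\sum_i\lambda_i^2=\sum_i|\lambda_i|^2-4\sum_a y_a^2$, the density becomes
\begin{equation}\label{eq:p}
p(\xi)=c_{n,k}\,e^{-n^2H(\xi)/2}\prod_{a=1}^l h\big(\sqrt{2n}\,y_a\big),\qquad
c_{n,k}=\frac{(8/(\pi n))^{l/2}}{k!\,l!}\prod_{j=1}^n\frac{(n/2)^{j/2}}{\Gamma(j/2)} .
\end{equation}
By Stirling's formula,
\begin{equation}\label{eq:c}
\log c_{n,k}=\sum_{j=1}^n\frac j2\Big(1-\log\frac jn\Big)+O(n\log n)=\frac38n^2+O(n\log n),
\end{equation}
because $t(1-\log t)$ increases from $0$ to $1$ on $[0,1]$ and has integral $3/4$.

\subsection{From one configuration to a cube}

Given $\xi\in\Omega$, sort its $n$ coordinates in increasing order, breaking ties arbitrarily, and let $r_a\in\{1,\dots,n\}$ be the rank of $\xi_a$. Define the cube
\[
D(\xi)=\prod_{a=1}^n\Big[\xi_a+\frac{r_a}{n^2},\ \xi_a+\frac{r_a+1}{n^2}\Big]\subset\Omega .
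\]

\begin{lemma}\label{lem:cube}
Let $\xi\in\Omega$. For every $\xi'\in D(\xi)$, the measure $\mu_{\xi'}$ is within distance $3/n$ of $\mu_\xi$, and
\begin{equation}\label{eq:mono}
H(\xi')\le\Big(1+\frac4n\Big)H(\xi)+\frac{18}n .
\end{equation}
Moreover,
\begin{equation}\label{eq:cube}
\frac1{n^2}\log\int_{D(\xi)}p(\xi')\,d\xi'\ \ge\ \frac38-\Big(\frac12+\frac2n\Big)H(\xi)-O\Big(\frac{\log n}n\Big).
\end{equation}
\end{lemma}

\begin{proof}
Each coordinate increases, by at most $2/n$. Hence $|\lambda_i'-\lambda_i|\le3/n$ for all $i$, which gives the first claim.

If $r_a<r_b$, then $\xi_b$ increases at least as much as $\xi_a$, so $\xi'_b-\xi'_a\ge\xi_b-\xi_a\ge0$. The real part of $\lambda_i-\lambda_j$ has the form $x_a-x_b$. Its imaginary part is, up to sign, one of $0$, $y_a$, $y_a+y_b$ and $y_a-y_b$. None of these decreases in absolute value, so
\[
|\lambda'_i-\lambda'_j|\ge|\lambda_i-\lambda_j|\qquad\text{for all }i,j .
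\]
Also $|\lambda_i'|^2\le(|\lambda_i|+3/n)^2\le|\lambda_i|^2+(|\lambda_i|^2+18)/n$. Therefore $H(\xi')\le H(\xi)+n^{-2}\sum_i|\lambda_i|^2+18/n$, and \eqref{eq:mono} follows from the inequality in \eqref{eq:H}.

Finally, the cube has volume $n^{-2n}$. On it we have $y_a'\ge n^{-2}$, so each factor $h$ in \eqref{eq:p} is at least $h(n^{-2})\ge\erfc(1)\,n^{-2}$. Together with \eqref{eq:c} and \eqref{eq:mono}, this gives \eqref{eq:cube}.
\end{proof}

\subsection{Proof of the large deviations principle}

\begin{proof}[Proof of Theorem~\ref{thm:LDP}]
The upper bound \eqref{eq:UB} is proved in Appendix~\ref{app:upper}. For \eqref{eq:LB}, let $\nu\in G\cap\M_\alpha^+$ satisfy $\En[\nu]<\infty$, and choose $\delta>0$ with $B(\nu,2\delta)\subset G$.

Write $\nu=\alpha\rho+(1-\alpha)\sigma$, where $\rho,\sigma\in\M_1^S(\C)$, $\rho(\R)=1$ and $\En[\frac12(\rho+\sigma)]<\infty$. If $\alpha>0$, take for $\rho$ the normalized restriction of $\nu$ to $\R$, and $\sigma=(\nu-\alpha\rho)/(1-\alpha)$, or $\sigma=\nu$ when $\alpha=1$. Both are bounded by multiples of $\nu$. If $\alpha=0$, take $\sigma=\nu$ and $\rho$ uniform on $[0,1]$, and note that $\int f(z,w)\,d\rho(w)\le|z|^2/2+3$. Then, with $k=k_n$,
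\[
\nu_n:=\frac kn\rho+\frac{2l}n\sigma\longrightarrow\nu
\qquad\text{and}\qquad \En[\nu_n]\longrightarrow\En[\nu],
\]
since $\En[\nu_n]$ is a fixed polynomial in $k/n$.

Draw independently $k$ real points with law $\rho$ and $l$ points $z_1,\dots,z_l$ with law $\sigma$. Add the conjugates $\bar z_1,\dots,\bar z_l$, which also have law $\sigma$. These are the points of a random configuration $\xi\in\Omega$, up to the order within each pair, which affects neither $H$ nor $\mu_\xi$. The laws of the $n$ points add up to $n\nu_n$, and two points with $i\not\sim j$ are independent. As $f\ge0$, \eqref{eq:H} and \eqref{eq:f} give
\begin{equation}\label{eq:mean}
\Ex H(\xi)\le\En[\nu_n]+\frac2n\int|z|^2\,d\nu_n\le\Big(1+\frac8n\Big)\En[\nu_n].
\end{equation}
For bounded continuous $\varphi$, the variable $\int\varphi\,d\mu_\xi$ has mean $\int\varphi\,d\nu_n$ and variance at most $4\|\varphi\|_\infty^2/n$. Hence the event $\mu_\xi\in B(\nu,\delta)$ has probability $q_n\to1$. Since $H\ge0$, some outcome $\xi^n$ in this event satisfies
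\[
H(\xi^n)\le q_n^{-1}\,\Ex H(\xi)\le\En[\nu]+o(1).
\]
Apply Lemma~\ref{lem:cube} to $\xi^n$. Once $3/n<\delta$, every $\xi'\in D(\xi^n)$ has $\mu_{\xi'}\in G$, and so
\[
\liminf_{n\to\infty}\frac1{n^2}\log Q^n_{k_n}(G)\ge\frac38-\frac12\En[\nu]=-\I[\nu].
\]
This proves \eqref{eq:LB}.

To deduce \eqref{eq:local}, note that $[\alpha n-1,\alpha n+1]$ contains one or two admissible integers. Call them $k_n\le k_n'$. Then
\[
Q^n_{k_n}(A)\le\P[\hat\mu^n\in\M_\alpha^n\cap A]\le Q^n_{k_n}(A)+Q^n_{k'_n}(A).
\]
Apply \eqref{eq:LB} to $B(\nu,\delta)$ and \eqref{eq:UB} to its closure, and let $\delta\searrow0$, using the lower semicontinuity of $\I$.
\end{proof}

\subsection{Convergence of the conditioned spectrum}

Theorem~\ref{thm:LDP} identifies the typical spectrum under the constraint, as in \cite[Theorem 2]{GPTW}.

\begin{thm}\label{thm:min}
The functional $\I$ has a unique minimizer $\mu_\alpha$ on $\M_\alpha^+$. It belongs to $\M_\alpha$, and is therefore also the unique minimizer on $\M_\alpha$. For $k_n$ as in Theorem~\ref{thm:LDP} and $\delta>0$, there is $c>0$ such that, for large $n$,
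\[
\P\big[\hat\mu^n\notin B(\mu_\alpha,\delta)\ \big|\ \hat\mu^n(\R)=k_n/n\big]\le e^{-cn^2}.
\]
The same holds conditionally on $\hat\mu^n\in\M_\alpha^n$.
\end{thm}

\begin{proof}
The set $\M_\alpha^+$ is convex, and it is closed because $\R$ is closed in $\C$. It contains the uniform law on $[0,1]$, which has finite energy. The sublevel sets of $\I$ are closed, and tight by \eqref{eq:f}, hence compact. So a minimizer exists.

It is unique because $\I$ is strictly convex where it is finite. We recall the classical reason (see \cite{BG}). In the identity
\[
-\log|z-w|=\int_0^\infty\big(e^{-t|z-w|^2}-e^{-t}\big)\frac{dt}{2t},
\]
the sign of the integrand does not depend on $t$. When $\mu$ has a finite second moment, we may therefore integrate against $\mu\otimes\mu$ and exchange the integrals. For each $t$, the quantity $\iint e^{-t|z-w|^2}d\mu\,d\mu$ is the squared $L^2$ norm of the Fourier transform of $\mu$ with a Gaussian weight, so it is strictly convex in $\mu$.

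To see that the constraint is saturated we mix with the unconstrained minimizer, as in \cite[Theorem 1.5]{Bouali}. The uniform law $\gamma$ on the unit disk has $\En[\gamma]=\frac12+\frac14$, so $\I[\gamma]=0$. Also $\I\ge0$, by \eqref{eq:LB} with $\alpha=0$ and $G=\M_1^S(\C)$. If $\mu_\alpha(\R)>\alpha$, put $t=\alpha/\mu_\alpha(\R)$. Then $t\mu_\alpha+(1-t)\gamma$ lies in $\M_\alpha$ and has rate at most $t\,\I[\mu_\alpha]\le\I[\mu_\alpha]$, which contradicts uniqueness.

Finally, let $F$ be the complement of $B(\mu_\alpha,\delta)$. Compactness of the sublevel sets and uniqueness give $\inf_{F\cap\M_\alpha^+}\I>\I[\mu_\alpha]$. The bound on $Q^n_{k_n}(F)/Q^n_{k_n}(\M_1^S(\C))$ now follows from \eqref{eq:LB} and \eqref{eq:UB}. The law conditioned on $\M_\alpha^n$ is a mixture of at most two such conditional laws.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 2]{GPTW} treats $\M_\alpha$ as a closed set. For $\alpha<1$ it is not closed, since non-real mass can converge to the axis. This is why we minimize over $\M_\alpha^+$ first. The conclusion is the same.
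\end{remark}

\section{Asymptotics of $p^n_k$}\label{sec:p}

The probability of having exactly $k$ real eigenvalues is $p^n_k=Q^n_k(\M_1^S(\C))$. We first recover \cite[Corollary 1]{GPTW}.

\begin{corollary}\label{cor:p}
If $k_n$ is admissible and $k_n/n\to\alpha\in[0,1]$, then
\[
\lim_{n\to\infty}\frac1{n^2}\log p^n_{k_n}=\lim_{n\to\infty}\frac1{n^2}\log\P[\hat\mu^n\in\M_\alpha^n]=-\I[\mu_\alpha].
\]
\end{corollary}

\begin{proof}
Take $F=G=\M_1^S(\C)$ in Theorem~\ref{thm:LDP}. The second probability is a sum of one or two probabilities of the first kind.
\end{proof}

Since no measure was approximated in the proof, the estimates also give an error term.

\begin{proposition}\label{prop:error}
As $n\to\infty$, uniformly over admissible $k$,
\[
\log p^n_k=-n^2\,\I[\mu_{k/n}]+O(n\log n).
\]
\end{proposition}

\begin{proof}
Put $\alpha=k/n$ and $m=\inf_\Omega H$. In the sampling step with $\nu=\mu_\alpha$ we have $\nu_n=\nu$, so \eqref{eq:mean} gives $m\le(1+8/n)\En[\mu_\alpha]$. As $\En[\mu_\alpha]\le\En[\mu_1]<\infty$, it follows that $m\le\En[\mu_\alpha]+O(1/n)$ and $m=O(1)$. The bounds \eqref{eq:cube} and \eqref{eq:upper} then yield
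\[
\log p^n_k=n^2\Big(\frac38-\frac m2\Big)+O(n\log n).
\]
It remains to show that $\En[\mu_\alpha]\le m+O(n^{-1}\log n)$.

Let $H(\xi)<\infty$, let $\xi'$ be uniform on $D(\xi)$, and let $\tau_i$ be the law of $\lambda_i'$. Since every $y'_a$ is positive, $\tau=\frac1n\sum_i\tau_i$ belongs to $\M_\alpha$. Points with $i\not\sim j$ are independent, so
\[
\En[\mu_\alpha]\le\En[\tau]=\Ex H(\xi')+\frac1{n^2}\sum_{i\sim j}\iint\log\frac1{|z-w|}\,d\tau_i(z)\,d\tau_j(w).
\]
The sum has at most $2n$ terms. In each of them, the real parts of $z$ and $w$ are independent and uniform on the same interval of length $n^{-2}$, so the term is at most $2\log n+3/2$. Use \eqref{eq:mono} and let $H(\xi)$ decrease to $m$.
\end{proof}

\section{Conclusion}

The argument can be summarized in three points.
\begin{enumerate}
\item Next to every configuration lies a cube of volume $n^{-2n}$ on which no distance between eigenvalues is smaller. The same cube serves for real points, for conjugate pairs and for their interaction.
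\item The lower bound of the LDP thus reduces to the existence of one configuration of small energy. A first moment computation provides it for every target measure of finite energy.
\item Each step loses at most a factor $e^{O(n\log n)}$ in the estimate of $p^n_k$. This probability is therefore determined to that accuracy by the minimum of $\I$ on $\M_{k/n}$.
\end{enumerate}

\appendix
\section{The upper bound}\label{app:upper}

\begin{proof}[Proof of \eqref{eq:UB}]
Let $n>8$ and $m_{n,k}(F)=\inf\{H(\xi):\xi\in\Omega,\ \mu_\xi\in F\}$. By \eqref{eq:H}, we have $4nH(\xi)\ge\sum_i|\lambda_i|^2\ge|\xi|^2$. Hence, whenever $\mu_\xi\in F$,
\[
\frac{n^2}2H(\xi)\ge\Big(\frac{n^2}2-4n\Big)m_{n,k}(F)+|\xi|^2 .
\]
Integrate \eqref{eq:p}, using $h\le1$, $\int_{\R^n}e^{-|\xi|^2}d\xi=\pi^{n/2}$ and \eqref{eq:c}. This gives
\begin{equation}\label{eq:upper}
\frac1{n^2}\log Q^n_k(F)\le\frac38-\Big(\frac12-\frac4n\Big)m_{n,k}(F)+O\Big(\frac{\log n}n\Big).
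\end{equation}

It remains to show that $L=\liminf_n m_{n,k_n}(F)$ is at least $\inf_{F\cap\M_\alpha^+}\En$. We may assume $L<\infty$. Along a subsequence, choose configurations $\xi^n$ with $\mu_{\xi^n}\in F$ and $H(\xi^n)\to L$. By \eqref{eq:H}, the measures $\mu_{\xi^n}$ have bounded second moments, so a further subsequence converges to some $\mu\in F$. Since $\R$ is closed and $\mu_{\xi^n}(\R)\ge k_n/n$, we have $\mu\in\M_\alpha^+$. At most $2n$ pairs of labels satisfy $i\sim j$, so for every $\omega>0$,
\[
H(\xi^n)\ge\En_\omega[\mu_{\xi^n}]-\frac{2\omega}n .
\]
Letting $n\to\infty$ and then $\omega\to\infty$ gives $L\ge\En[\mu]$.
\end{proof}

\end{document}
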